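\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tow}{Tow}
\DeclareMathOperator{\Codim}{Codim}

\title{A short proof of the tower bounds for\\ popular progression differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Green states that if $n$ is large, then every subset of $\F_p^n$ of density $\alpha$ has a nonzero common difference for which its density of three-term arithmetic progressions is at least $\alpha^3-\epsilon$. Fox and Pham showed that the dimension needed is a tower of $p$'s of height $\Theta(\log(1/\epsilon))$. We give a short, self-contained proof of their theorem, with better constants. The upper bound comes from one Fourier estimate. For the lower bound we define a set by a single formula, in place of an inductive construction of weights followed by random rounding.
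\end{abstract}

\section{Introduction}

Roth \cite{Roth} proved that dense sets of integers contain three-term arithmetic progressions, and the same is true in vector spaces over $\F_p$ for odd $p$ \cite{BB,Mesh}. A set of density $\alpha$ can nevertheless have far fewer progressions than a random set, which contains about an $\alpha^3$ fraction of them. Bergelson, Host, and Kra \cite{BHK} asked whether such a shortage can occur for all nonzero common differences at once. Green \cite{Green} showed that in a large group it cannot. For $A\subset\F_p^n$ and $d\in\F_p^n$, let $\rho_A(d)$ be the fraction of $x\in\F_p^n$ for which $x$, $x+d$, and $x+2d$ all lie in $A$.

\begin{thm}[Green \cite{Green}]\label{green}
Given an odd prime $p$ and $\epsilon>0$, let $n$ be sufficiently large. Then every $A\subset\F_p^n$ of density $\alpha$ satisfies $\rho_A(d)\ge\alpha^3-\epsilon$ for some $d\ne0$.
\end{thm}

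Let $n_p(\epsilon)$ be the smallest positive integer such that this conclusion holds for all $n\ge n_p(\epsilon)$. Green's proof uses his arithmetic version of Szemer\'edi's regularity lemma, and bounds $n_p(\epsilon)$ by a tower whose height is polynomial in $1/\epsilon$. Towers cannot be avoided in the regularity lemmas themselves. This was shown by Gowers \cite{Gowers} for graphs, and by Green \cite{Green} and Hosseini, Lovett, Moshkovitz, and Shapira \cite{HLMS} in the arithmetic setting.

Fox and Pham \cite{FP} proved that a tower is also needed in Theorem \ref{green}, and found the order of its height. They later studied the dependence on $\alpha$ \cite{FP2} and, with Zhao \cite{FPZ}, extended the result to the integers. The purpose of this paper is to give a simpler proof of their theorem, over the same range of $\epsilon$ and with constants independent of $p$. Define $\Tow(0,y)=y$ and $\Tow(k+1,y)=p^{\Tow(k,y)}$, and let $\Tow(k)=\Tow(k,1)$ be the tower of $p$'s of height $k$.

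\begin{thm}[Fox and Pham \cite{FP}, with explicit constants]\label{main}
If $p$ is an odd prime and $0<\epsilon\le2^{-161}p^{-8}$, then
\[
\Tow\left(\left\lfloor\tfrac1{24}\log(1/\epsilon)\right\rfloor\right)<n_p(\epsilon)\le\Tow\left(\left\lfloor2\log(1/\epsilon)\right\rfloor\right).
\]
\end{thm}

For the upper bound, we keep the strategy of \cite{FP}, which is to increase the mean cube density by passing to the subspace cut out by the large Fourier coefficients on each coset. The increment in \cite{FP} combines a weak regularity lemma, a counting lemma, and Schur's inequality (the last suggested by Zhao). We use none of these. We bound Roth's Fourier sum directly by a variance, and the variance by a third moment. The quantity that doubles at each step in \cite{FP} then triples.

The larger saving is in the lower bound. Fox and Pham build a weighted set in stages, carry five properties through an induction, and then round the weights at random with the help of the Hajnal--Szemer\'edi theorem. The construction in \cite{FPZ} also proceeds by stages and rounding. Our new device is to let the first block of coordinates of a point select one of several tests, which alone decides whether the point is in the set. This removes the weights, the induction, and the rounding, and leaves two cases to check.

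Several ingredients of the lower bound come from \cite{FP}: the long interval, the random vectors and the independence they provide, the geometric growth from one level to the next, and the special role of the origin in the first block. The use of linear forms whose coefficients depend on earlier blocks goes back to \cite{Green,HLMS}. Everything we take from these papers is proved here.

\vspace{0.1cm}
\noindent\textbf{Organization.} Section \ref{tools} recalls the standard facts that we use. The upper bound in Theorem \ref{main} is proved in Section \ref{upper} and the lower bound in Subsections \ref{ingredients} and \ref{lowerproof}. Subsection \ref{other}, which Theorem \ref{main} does not need, extends the lower bound to any prescribed density up to $1/2$.

Throughout, $p$ is an odd prime, $\log$ has base $2$, and $\ln$ is the natural logarithm. We abbreviate three-term arithmetic progression to $3$-AP.

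\section{Fourier identities and Hoeffding's inequality}\label{tools}

Let $H$ be a finite vector space over $\F_p$ and let $g:H\to[0,1]$. The \emph{density} of $g$ is its average $\E g$. We write
\[
\rho_g(d)=\E_{x\in H}[g(x)g(x+d)g(x+2d)],\qquad\Lambda(g)=\E_{d\in H}[\rho_g(d)],
\]
and identify a set with its indicator function. For a character $\chi$ of $H$, let $\widehat g(\chi)=\E_x[g(x)\overline{\chi(x)}]$. Substituting $g=\sum_\chi\widehat g(\chi)\chi$ and using orthogonality gives the identities of Parseval and Roth,
\begin{equation}\label{fourier}
\E g^2=\sum_\chi|\widehat g(\chi)|^2,\qquad\Lambda(g)=\sum_\chi\widehat g(\chi)^2\,\widehat g(\chi^{-2}).
\end{equation}
For a subspace $K\subset H$, put $g_K(x)=\E_{y\in K}[g(x+y)]$. The Fourier expansion of $g_K$ consists of those terms $\widehat g(\chi)\chi$ for which $\chi$ is trivial on $K$.

The only other tool in the proof of Theorem \ref{main} is Hoeffding's inequality \cite{Hoeff}: the average of $M$ independent random variables with values in $[0,1]$ exceeds its expectation by at least $t>0$ with probability at most $\exp(-2t^2M)$.

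\section{Upper bound}\label{upper}

We prove the upper bound in the following form, which allows weights and keeps track of the density.

\begin{thm}\label{upperthm}
Let $0<\epsilon\le1$, let $f:\F_p^n\to[0,1]$ have density $\alpha$, and let $s$ be a positive integer with $3^{s-1}\epsilon>\alpha-\alpha^3$. If $n\ge\Tow(s,20/\epsilon)$, then $\rho_f(d)\ge\alpha^3-\epsilon$ for some $d\ne0$.
\end{thm}

To deduce the upper bound in Theorem \ref{main}, let $k=\lceil\log_3(1/\epsilon)\rceil$ and $s=k+1$. Since $20/\epsilon\le3^{k+3}\le\Tow(k+3)$, we get $n_p(\epsilon)\le\Tow(2k+4)$, and $2k+4\le2\log(1/\epsilon)$ in the given range.

Following \cite{FP}, the \emph{mean cube density} of a subspace $H\subset\F_p^n$ is $b(H)=\E f_H^3$. Note that $b(\F_p^n)=\alpha^3$ and $b(H)\le\E f_H=\alpha$. The next lemma shows that if the density of $3$-APs with difference in $H$ falls short of $b(H)$, then a refinement of $H$ gains almost twice the shortfall.

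\begin{lem}\label{increment}
For every subspace $H\subset\F_p^n$ and $\delta>0$, there is a subspace $H'\subset H$ with $\Codim H'\le\Codim H+\delta^{-2}p^{\Codim H}$ and
\[
b(H')-b(H)\ge2\left(b(H)-\E_{d\in H}[\rho_f(d)]-\delta\right).
\]
\end{lem}

\begin{proof}
Pick a representative $c$ of each coset of $H$, and define $g_c:H\to[0,1]$ by $g_c(x)=f(c+x)$. By Parseval's identity, for each $c$ at most $\delta^{-2}$ characters $\chi$ of $H$ have $|\widehat{g_c}(\chi)|>\delta$. Let $H'$ be the subspace of $H$ on which all these characters, for all $c$, are trivial. It satisfies the codimension bound.

Fix $c$ and write $g=g_c$, $a=\E g$, and $u=g_{H'}$. Let $S$ be the set of nontrivial characters of $H$ that are trivial on $H'$, so that $\sum_{\chi\in S}|\widehat g(\chi)|^2=\E(u-a)^2$. For $\chi\in S$, we have $|\widehat g(\chi^{-2})|\le a$ because $g\ge0$. For every other nontrivial $\chi$, the character $\chi^{-2}$ is nontrivial on $H'$ because $p$ is odd, and so $|\widehat g(\chi^{-2})|\le\delta$. Hence (\ref{fourier}) gives
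\[
\Lambda(g)\ge a^3-a\,\E(u-a)^2-\delta.
\]
Since $u\ge0$ and $\E u=a$, it follows that
\[
\E u^3-a^3=\E\left[(u-a)^2(u+2a)\right]\ge2a\,\E(u-a)^2\ge2\left(a^3-\Lambda(g)-\delta\right).
\]
Averaging over $c$ turns $\E u^3$, $a^3$, and $\Lambda(g)$ into $b(H')$, $b(H)$, and $\E_{d\in H}[\rho_f(d)]$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upperthm}]
Suppose that $\rho_f(d)<\alpha^3-\epsilon$ for all $d\ne0$. Let $H_0=\F_p^n$, and obtain $H_{i+1}$ from $H_i$ by Lemma \ref{increment} with $\delta=\epsilon/4$. Put $y_i=\Tow(i,20/\epsilon)$. Then $\Codim H_i\le y_i/2$ by induction, since $p^{y_i/2}\ge3^{10/\epsilon}\ge34\epsilon^{-2}$ and therefore
\[
y_i/2+16\epsilon^{-2}p^{y_i/2}\le17\epsilon^{-2}p^{y_i/2}\le p^{y_i}/2=y_{i+1}/2.
\]
For $i\le s$ we thus have $\dim H_i\ge y_s/2\ge10/\epsilon$. So the difference $d=0$ contributes at most $1/|H_i|\le\epsilon/4$ to $\E_{d\in H_i}[\rho_f(d)]$, and this average is at most $\alpha^3-3\epsilon/4$. The inequality in Lemma \ref{increment} now gives
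\[
b(H_{i+1})-\alpha^3\ge3\left(b(H_i)-\alpha^3\right)+\epsilon.
\]
As $b(H_0)=\alpha^3$, we obtain $b(H_s)-\alpha^3\ge3^{s-1}\epsilon>\alpha-\alpha^3$. This contradicts $b(H_s)\le\alpha$.
\end{proof}

\section{Lower bound}\label{lower}

A counterexample in dimension $n$ shows that $n_p(\epsilon)>n$, so the lower bound in Theorem \ref{main} is a consequence of the next theorem.

\begin{thm}\label{lowerthm}
Let $0<\epsilon\le2^{-161}p^{-8}$. There are $n\ge\Tow(\lfloor\frac1{24}\log(1/\epsilon)\rfloor)$ and a set $A\subset\F_p^n$ whose density $\alpha$ satisfies $\rho_A(d)<\alpha^3-\epsilon$ for all $d\ne0$.
\end{thm}

\noindent\textbf{Construction idea.} We split the coordinates of a point into blocks $x_0,\dots,x_s$, where $x_0$ takes $N$ values. Points with $x_0=0$ are discarded. Every other value of $x_0$ selects a test $i\in\{1,\dots,s\}$, which asks whether a certain linear form in $x_i$ lands in a fixed interval. Each test is passed with the same probability $\zeta$.

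Consider a random $3$-AP whose difference has its first nonzero block in position $j$. The tests $i>j$ treat its three terms independently. If $j=0$, the $3$-AP therefore survives with probability $\zeta^3(1-3/N)$, which is just below $\alpha^3=\zeta^3(1-1/N)^3$. If $j\ge1$, then test $j$ passes all three terms with probability less than $\zeta^3$ by a constant. The tests $i<j$ may do the opposite, but we select them so much more rarely that this does not matter. There is room for about $\log N$ tests, and each block can be exponentially longer than the one before.

\subsection{An interval and a family of vectors}\label{ingredients}

The two lemmas here are versions of Lemmas 10 and 11 of \cite{FP}.

\begin{lem}\label{interval}
There is a set $I\subset\F_p$ of density $\zeta\in[3/5,3/4]$ with $\Lambda(I)\le\zeta^3-2^{-6}$.
\end{lem}

\begin{proof}
Let $I$ be the complement of $J=\{1,\dots,\lceil p/4\rceil\}$. The density $\beta=1-\zeta$ of $J$ lies in $[1/4,2/5]$. Any two integers of the same parity in $J$ are the first and last terms of a $3$-AP in $J$, so $\Lambda(J)\ge\beta^2/2$. The terms of a random $3$-AP in $\F_p$ are pairwise independent, so inclusion-exclusion gives
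\[
\Lambda(I)=1-3\beta+3\beta^2-\Lambda(J)\le\zeta^3-\beta^2(1/2-\beta).
\]
On $[1/4,2/5]$ the function $\beta^2(1/2-\beta)$ first increases and then decreases, and its values at the endpoints are $1/64$ and $2/125>1/64$.
\end{proof}

We fix this $I$ and $\zeta$ from now on.

\begin{lem}\label{vectors}
Let $D\subset\F_p^k$, and let $m$ be an integer with $m\ge2k+4$ and $|D|\ge2^{14}m\ln p$. There is a map $v:\F_p^k\to\F_p^m$ such that
\begin{itemize}
\item[(a)] $v(a)$, $v(a+e)$, $v(a+2e)$ are linearly independent for all $a,e\in\F_p^k$ with $e\ne0$, and
\item[(b)] $\E_{a\in D}[\rho_I(v(a)\cdot w)]\le\zeta^3-2^{-7}$ for all nonzero $w\in\F_p^m$.
\end{itemize}
\end{lem}

\begin{proof}
Choose the vectors $v(a)$ independently and uniformly. In (a) there are fewer than $p^{2k}$ pairs $(a,e)$, and for each pair there are fewer than $p^3$ nontrivial linear relations, each holding with probability $p^{-m}$. So (a) fails with probability at most $p^{2k+3-m}\le1/3$.

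For fixed $w\ne0$, the values $v(a)\cdot w$ are independent and uniform in $\F_p$, so the average in (b) has expectation $\Lambda(I)\le\zeta^3-2^{-6}$. By Hoeffding's inequality, it exceeds $\zeta^3-2^{-7}$ with probability at most $\exp(-2^{-13}|D|)\le p^{-2m}$. Summing over $w$, we see that (b) fails with probability at most $p^{-m}\le1/3$.
\end{proof}

\subsection{Proof of Theorem \ref{lowerthm}}\label{lowerproof}

\subsubsection{The construction}

Let $L=\log(1/\epsilon)$ and $s=\lfloor L/24\rfloor+1$. Let $N=p^{m_0}$ be the largest power of $p$ with $2N^2\le1/\epsilon$, and put $r=\lceil\ln N\rceil$. The hypothesis on $\epsilon$ says that $p\le2^{(L-161)/8}$. It follows that $r\le L/2\le2^{L/24}$ and
\[
N>2^{(L-1)/2}/p>2^{17+3L/8}\ge2^{8s+9}r.
\]
In particular $N>p$, so $m_0\ge2$. The last display allows us to partition the nonzero elements of $X_0=\F_p^{m_0}$ into sets $T_1,\dots,T_s$ with $|T_j|=2^{8j+8}r$ for $j<s$ and $|T_s|\ge2^{8s+8}r$. Fix any such partition. Since $\sum_{i<j}|T_i|\le|T_j|/255$, we have for every $j$
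\begin{equation}\label{sizes}
|T_j|\ge2^{16}\ln N\qquad\text{and}\qquad2^{-7}|T_j|\ge3+\sum_{i<j}|T_i|.
\end{equation}

For $j=1,\dots,s$, let
\[
X_j=\F_p^{m_j},\qquad\text{where}\quad m_j=4m_0|X_1|\cdots|X_{j-1}|
\]
(so $m_1=4m_0$). Our space is $\F_p^n=X_0\times\dots\times X_s$. As $m_{j+1}\ge p^{m_j}$ for $j\ge1$, we have $n\ge m_s\ge\Tow(s-1)$, as required. We write $x=(x_0,\dots,x_s)$ and $x_{<j}=(x_0,\dots,x_{j-1})$.

For $1\le j\le s$, let $v_j:X_0\times\dots\times X_{j-1}\to X_j$ be the map given by Lemma \ref{vectors} for the set $D_j=T_j\times X_1\times\dots\times X_{j-1}$. To check the hypotheses, put $q=m_1+\dots+m_{j-1}$ and $k=m_0+q$. Then $m_j=4m_0p^q\ge4k\ge2k+4$, and $|D_j|=|T_j|p^q\ge2^{14}m_j\ln p$ by (\ref{sizes}).

Finally, let $\ell_j(x)=v_j(x_{<j})\cdot x_j$ and
\[
A=\bigcup_{j=1}^s\left\{x\in\F_p^n:\ x_0\in T_j\ \text{and}\ \ell_j(x)\in I\right\}.
\]

\subsubsection{The proof}

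Let $x$ be a uniformly random point of $\F_p^n$. By Lemma \ref{vectors}(a), $v_j$ never vanishes, so $\ell_j(x)$ is uniform in $\F_p$ given $x_{<j}$. Hence $A$ has density $\alpha=\zeta(1-1/N)$. We will show that
\begin{equation}\label{goal}
\rho_A(d)\le\zeta^3(1-3/N)\qquad\text{for all }d\ne0.
\end{equation}
This proves the theorem, because $\zeta\ge3/5$ and $N\ge3$ give
\[
\alpha^3-\zeta^3\left(1-\frac3N\right)=\zeta^3\left(\frac3{N^2}-\frac1{N^3}\right)>\frac1{2N^2}\ge\epsilon.
\]

Fix $d\ne0$, and let $j$ be the least index with $d_j\ne0$. For $i>j$, consider the triple
\[
Y_i=\left(\ell_i(x),\,\ell_i(x+d),\,\ell_i(x+2d)\right).
\]
Once $x_{<i}$ is fixed, its entries are affine functions of $x_i$ with coefficient vectors $v_i(x_{<i}+td_{<i})$ for $t=0,1,2$. These vectors are linearly independent by Lemma \ref{vectors}(a), as $d_{<i}\ne0$. Thus $Y_i$ is uniform in $\F_p^3$ given $x_{<i}$. Since $Y_i$ is determined by $x_0,\dots,x_i$, it follows that, given $x_0$, all the entries of $Y_{j+1},\dots,Y_s$ are independent and uniform.

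Let $P(x_0)$ be the probability, given $x_0$, that $x$, $x+d$, and $x+2d$ all lie in $A$, so that $N\rho_A(d)=\sum_{x_0}P(x_0)$. If $x_0$, $x_0+d_0$, and $x_0+2d_0$ all lie in $T_{j+1}\cup\dots\cup T_s$, then the three points are tested by three different entries of $Y_{j+1},\dots,Y_s$, and so $P(x_0)=\zeta^3$.

\vspace{0.1cm}
\noindent\textbf{Case 1: $j=0$.} We have $P(x_0)=0$ for the three distinct values $x_0=0,-d_0,-2d_0$, and $P(x_0)=\zeta^3$ for all others. So (\ref{goal}) holds with equality.

\vspace{0.1cm}
\noindent\textbf{Case 2: $j\ge1$.} Now the three points share their first $j$ blocks, so
\[
\ell_j(x+td)=\ell_j(x)+t\,v_j(x_{<j})\cdot d_j\qquad\text{for }t=0,1,2.
\]
Given $x_{<j}\in D_j$, they therefore all lie in $A$ with probability $\rho_I(v_j(x_{<j})\cdot d_j)$. By Lemma \ref{vectors}(b), the average of $P$ on $T_j$ is at most $\zeta^3-2^{-7}$. Also, $P=\zeta^3$ on $T_i$ for $i>j$, $P\le1$ on $T_i$ for $i<j$, and $P(0)=0$. Together with (\ref{sizes}), this gives
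\[
N\rho_A(d)\le\zeta^3N-2^{-7}|T_j|+\sum_{i<j}|T_i|\le\zeta^3N-3\le\zeta^3(N-3).
\]
This is (\ref{goal}), and the proofs of Theorems \ref{lowerthm} and \ref{main} are complete. \qed

\subsection{Other densities}\label{other}

Fox and Pham also state a lower bound for each density $\alpha\le1/2$ \cite[Theorem 7]{FP}, with tower height $\frac1{52}\log(\alpha^3/\epsilon)$. It can be recovered by passing to a random subset of $A$, a standard step that is also used in \cite{FP,FPZ}.

\begin{cor}
Let $0<\alpha\le1/2$ and $0<\epsilon\le2^{-161}p^{-8}\alpha^3$. In some dimension at least $\Tow(\lfloor\frac1{24}\log(\alpha^3/\epsilon)\rfloor)$, there is a set $B$ of density at least $\alpha$ with $\rho_B(d)<\alpha^3-\epsilon$ for all $d\ne0$.
\end{cor}

\begin{proof}
Construct $A\subset\F_p^n$ as above, with $\gamma=\epsilon/\alpha^3$ in place of $\epsilon$. Its density $\alpha_0$ lies in $[0.59,0.75]$, so $\rho_A(d)<\alpha_0^3-\gamma<(1-2\gamma)\alpha_0^3$ for $d\ne0$.

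Suppose first that $p^n\ge\epsilon^{-3}$. Let $\eta=\epsilon/3$, and form $B$ by keeping each point of $A$ independently with probability $(\alpha+\eta)/\alpha_0$. The expected density of $B$ is $\alpha+\eta$, and for $d\ne0$ the expectation of $\rho_B(d)$ is less than $(1-2\gamma)(\alpha+\eta)^3\le\alpha^3-2\epsilon+\eta$. We use McDiarmid's inequality \cite{McD}: if a function of $M$ independent variables changes by at most $c$ when one variable changes, then it deviates from its mean by at least $\eta$ in a given direction with probability at most $\exp(-2\eta^2/(Mc^2))$. For the density of $B$ and for each $\rho_B(d)$, we may take $M=p^n$ and $c=3p^{-n}$. So $B$ fails to be as required with probability at most
\[
p^n\exp(-2\eta^2p^n/9)\le p^n\exp(-2p^{n/3}/81)<1,
\]
where we used $p^{n/3}\ge1/\epsilon>2^{161}$.

Now suppose that $p^n<\epsilon^{-3}=\gamma^{-3}\alpha^{-9}$. Since $n\ge m_2\ge N^4>1/\gamma$, we have $p^n>\gamma^{-6}$, and hence $\alpha<p^{-n/18}$. A single point in $\F_p^{\lfloor n/18\rfloor}$ then has density greater than $\alpha$ and contains no $3$-AP with nonzero difference. This dimension is large enough, as $n\ge m_s\ge18p^{m_{s-1}}\ge18\Tow(s-1)$.
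\end{proof}

\end{document}
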